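\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}

\title{Commensurability of fibrations via saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems on commensurable fibrations of hyperbolic 3-manifolds. The main one, due to Calegari, Sun and Wang in the closed case and to Masai in the cusped case, says that a hyperbolic fibered commensurability class has a unique minimal element. We derive it from a count of saddle connections which is the same in both cases. We also reprove Masai's theorem on manifolds without hidden symmetries, and his theorem that one fibered cone can contain commensurable fibrations which are not symmetric. The examples for the latter can be taken closed.
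\end{abstract}
\maketitle

\section{Introduction}
A fibered hyperbolic 3-manifold whose first Betti number exceeds one fibers in infinitely many ways \cite{Thu.norm}. Calegari, Sun and Wang proposed to compare such fibrations up to finite covers. We write $(F,\phi)$ for the fiber and the monodromy of a fibration, and $[F,\phi]$ for the mapping torus.

\begin{defi}[\cite{CSW}]\label{def.cover}
We say that $(\widetilde F,\widetilde\phi)$ \emph{covers} $(F,\phi)$ when some representative of $\widetilde\phi$ is a lift of a representative of $\phi$ under a finite covering $\widetilde F\to F$.
\end{defi}

\begin{defi}[\cite{CSW}]\label{def.cms}
We call $(F_1,\phi_1)$ and $(F_2,\phi_2)$ \emph{commensurable} when they have covers $(\widetilde F,\widetilde\phi_1)$ and $(\widetilde F,\widetilde\phi_2)$ on one surface such that a nonzero power of $\widetilde\phi_1$ equals a nonzero power of $\widetilde\phi_2$.
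\end{defi}

Fibrations of $M$ that are related by a self-homeomorphism of $M$ are called \emph{symmetric}. They are clearly commensurable. This note gives simpler proofs of the three theorems in the introduction of Masai's paper \cite{Mas}, which we number as they are numbered there. The first says that commensurable fibrations need not be symmetric.

\begin{thm}\label{thm.genus}
There exist hyperbolic 3-manifolds, both cusped and closed, with two commensurable fibrations in one fibered cone whose fibers have different Euler characteristics. In particular, these fibrations are not symmetric.
\end{thm}

The cusped case is proved in \cite{Mas}, where the word ``non-commensurable'' in the statement is a misprint. That proof uses the Thurston norm ball and the amphicheirality of the link $6^2_2$. Ours needs only a monodromy which acts trivially on homology and commutes with a mapping class which does not. The closed case gives commensurable fibers of different genera, as asked for in \cite[Remark 3.9]{CSW}.

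The second theorem says that such examples require hidden symmetries. The definition and the orientation convention are given in \S\ref{sec.hidden}.

\begin{thm}\label{thm.hidden}
On a hyperbolic 3-manifold without hidden symmetries, two fibrations are commensurable if and only if they are symmetric.
\end{thm}

We obtain this directly from Mostow--Prasad rigidity. In \cite{Mas} it is deduced from the third theorem, which is our main concern.

\begin{thm}\label{thm.min}
In each commensurability class of hyperbolic fibered pairs, closed or cusped, there is exactly one minimal orbifold pair.
\end{thm}

The earlier proofs show that the isometry group of a singular Sol metric on the universal cover is discrete. In the closed case, \cite[Theorem 3.1]{CSW} does this with the Myers--Steenrod theorem. In the cusped case the metric can be incomplete. There \cite[Theorem 2.6]{Mas} completes the fibers, controls the isometries preserving each fiber by using the density of the stable and unstable leaves, and then treats the flow direction separately. Another approach, through harmonic forms, is outlined in \cite[Remark 3.5]{CSW}. Koberda and Mj \cite{KM} use harmonic forms, with additional arguments for cusps, to prove discreteness of commensurators; see also \cite{LLR}. That approach gives a group of hyperbolic isometries, and a foliation of the quotient remains to be constructed.

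We use essentially the same group as \cite{CSW}, but we put no topology on it. It permutes saddle connections, and an orbit--stabilizer count shows that it contains $\pi_1(M)$ with finite index (Lemma \ref{lem.index}). This one paragraph replaces the discreteness proofs above. It makes no distinction between punctures and singular points, and it gives an explicit bound on the index. The finiteness behind the count appears, for a different purpose, in \cite[Proposition 3.15]{CSW}. The use of saddle connections to control affine maps goes back to Veech \cite{Vee}, and a related invariant is the veering triangulation of Agol and Gu\'eritaud \cite{Ago,Gue}. The remaining step, that every pair in the class covers the quotient, is asserted without details in \cite{CSW} and \cite{Mas}. We include a proof (Lemma \ref{lem.cover}).

\section{Preliminaries}\label{sec.prelim}
Hyperbolic manifolds are complete and of finite volume. As in \cite{CSW} and \cite{Mas}, we argue with interiors, so the boundary components of a fiber become punctures. Remark \ref{rmk.compact} explains how to keep the boundary.

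\subsection{Fibered pairs}
\begin{defi}[\cite{CSW}]
An (orbifold) \emph{fibered pair} consists of a compact 3-orbifold $O$ and a smooth foliation of $O$ by compact 2-orbifolds transverse to $\partial O$. It is \emph{hyperbolic} if the interior of $O$ is. One pair \emph{covers} another if a finite orbifold covering pulls the second foliation back to the first, up to isotopy. Pairs with a common cover are \emph{commensurable}. A pair is \emph{minimal} if it is covered by every pair that it covers. In Theorem \ref{thm.min}, pairs that cover each other are identified.
\end{defi}

We omit the foliation from the notation, and we adjust coverings by isotopies so that they take leaves to leaves. Commensurability of fibered pairs is transitive, since two finite covers of an orbifold have a common finite cover. Fibrations which are commensurable in the sense of Definition \ref{def.cms} give commensurable pairs, since the mapping torus of the common power covers both. We shall not need the converse.

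Every hyperbolic pair is covered by an orientable manifold with a co-orientable foliation. Such a cover is a mapping torus $[F,\phi]$, with $F$ orientable and $\phi$ orientation-preserving.

\subsection{Pseudo-Anosov automorphisms}
By Thurston's theorem, $[F,\phi]$ is hyperbolic exactly when $\phi$ has a pseudo-Anosov representative $f$ \cite{Thu,Ota}. Let $\Sigma$ be the finite set of punctures and singular points of $f$. It is nonempty because $\chi(F)<0$. All other points are called \emph{regular}. Around regular points, the two invariant measured foliations give charts $(x,y)$ with transition maps $v\mapsto\pm v+b$. In these charts $f$ has derivative $\pm\,\mathrm{diag}(\lambda,\lambda^{-1})$, where $\lambda>1$. The charts, and the singular flat metrics
\[
g_t=e^{-2t}dx^2+e^{2t}dy^2\qquad(t\in\R),
\]
lift to every covering surface of $F$.

\begin{defi}
A homeomorphism $h$ of $F$, or of a covering surface, is \emph{admissible} if it preserves the set of regular points and is affine in the charts, with a linear part that preserves the function $|xy|$.
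\end{defi}

The regular set is connected, so this linear part is constant up to sign. For some $c\in\R$ it is $(x,y)\mapsto(\pm e^cx,\pm e^{-c}y)$ or $(x,y)\mapsto(\pm e^cy,\pm e^{-c}x)$. Put $\hat h(t)=t+c$ in the first case and $\hat h(t)=c-t$ in the second. Then $h$ is an isometry from $g_t$ to $g_{\hat h(t)}$ for all $t$, and $h\mapsto\hat h$ is a homomorphism. For example, $\hat f(t)=t+\log\lambda$.

We use two classical results, for orientable surfaces of finite type and negative Euler characteristic.

\begin{itemize}
\item[(T)] \emph{Teichm\"uller's theorem} \cite{Abi}, \cite[Chapter 11]{FM}. Each isotopy class of orientation-preserving homeomorphisms between two Riemann surfaces contains a unique map of least quasiconformal dilatation, the Teichm\"uller map. By uniqueness and the compactness of quasiconformal maps, every sequence in the class whose dilatations tend to the minimum converges to it.
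\item[(U)] \emph{Uniqueness of pseudo-Anosov representatives} \cite[Expos\'e 12]{FLP}; see also \cite{McC}. A mapping class, possibly orientation-reversing, which conjugates $\phi$ to $\phi^{\pm1}$ has exactly one admissible representative.
\end{itemize}

The usual form of (U) says that isotopic pseudo-Anosov homeomorphisms are conjugate by a map isotopic to the identity. So the given class has a representative conjugating $f$ to $f^{\pm1}$. This preserves the pair of measured foliations up to scale, and it preserves the total area, so it is admissible. It is the only admissible one because an affine map isotopic to the identity is a Teichm\"uller map, and hence is the identity.

A \emph{saddle connection} is a straight open segment of finite length in the regular set which cannot be extended there. In $F$, both of its ends lie in $\Sigma$. In a covering surface, the saddle connections are the lifts of those in $F$. Each has a displacement vector $(x,y)$, defined up to sign, and we call $|xy|$ its \emph{area}. Admissible maps permute saddle connections and preserve their areas. The following fact is well known.

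\begin{lem}\label{lem.sc}
The surface $F$ has a saddle connection, and for each $L$ it has only finitely many of $g_0$-length at most $L$.
\end{lem}
\begin{proof}
To find one, let a disk about a point of $\Sigma$ grow until it meets $\Sigma$ again or touches itself. Suppose that infinitely many have length at most $L$. Then infinitely many start at one point, with directions converging to a direction $\theta$ from one side, say the left. Follow the ray in direction $\theta$ for length $L+1$, leaving an angle $\pi$ on the left whenever it meets $\Sigma$. By compactness, a thin open strip along the left side of this path misses $\Sigma$. Rays slightly to the left of $\theta$ stay in the strip for length more than $L$, a contradiction.
\end{proof}

\subsection{Uniqueness of the minimal element}
Let $P$ be the universal cover of $F$, and let $\Lambda$ be the group of admissible homeomorphisms of $P$. Let $\Gamma<\Lambda$ consist of all lifts of all powers of $f$. The group $\Lambda$ acts on $X=P\times\R$ by
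\[
h(z,t)=(h(z),\hat h(t)).
\]
This action permutes the leaves $P\times\{t\}$, and $X/\Gamma=[F,\phi]$.

\begin{lem}\label{lem.index}
The index of $\Gamma$ in $\Lambda$ is finite. More precisely, suppose that $a$ is the area of some saddle connection. Then the saddle connections of area $a$ in $F$ form a finite number $n$ of $f$-orbits, and $[\Lambda:\Gamma]\le4n$.
\end{lem}
\begin{proof}
We have $a>0$, since iterating $f$ or $f^{-1}$ on a vertical or horizontal saddle connection would contradict Lemma \ref{lem.sc}. A power of $f$ moves any saddle connection of area $a$ to one with $1\le|x|<\lambda$, and hence with $|y|\le a$. So $n$ is finite by Lemma \ref{lem.sc}. Now let $\sigma\subset P$ be a saddle connection of area $a$, with vector $v$. The set $\Lambda\sigma$ consists of saddle connections of area $a$, so it is a union of at most $n$ orbits of $\Gamma$. An element of $\Lambda$ preserving $\sigma$ fixes its midpoint, and is determined by its derivative there, because the regular set is connected and dense. This derivative preserves $|xy|$ and sends $v$ to $\pm v$. After rescaling the axes we have $v=(1,1)$, and the only possibilities are $(x,y)\mapsto\pm(x,y)$ and $(x,y)\mapsto\pm(y,x)$. Thus the stabilizer of $\sigma$ has order at most $4$, and $[\Lambda:\Gamma]\le4n$.
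\end{proof}

In particular, $\Lambda$ acts properly on $X$. Near a point of $P$ of cone angle $k\pi$, where $k=2$ at a regular point, take
\[
\bigl((e^{-t}x+ie^ty)^{2/k},\ t\bigr)
\]
as coordinates on $X$. These make $X$ and its foliation smooth, and in them $\Lambda$ acts by Euclidean isometries. Hence $X/\Lambda$ is an orbifold fibered pair, covered by $[F,\phi]$.

\begin{lem}\label{lem.cover}
Every fibered pair $O$ commensurable with $[F,\phi]$ covers $X/\Lambda$.
\end{lem}
\begin{proof}
Choose a common finite cover which is regular over $O$. It has the form $X/\Delta$ with $\Delta$ of finite index in $\Gamma$. Let $K=\Delta\cap\pi_1(F)$, the subgroup of $\Delta$ preserving every leaf. Put $S=P/K$ and $Y=X/K=S\times\R$. The group $\Delta/K$ is generated by a lift $\psi\colon S\to S$ of a positive power of $f$. It is pseudo-Anosov, and its charts are the lifted ones.

The deck group of $X\to O$ permutes the leaves and normalizes $\Delta$, so it normalizes $K$. Thus $O=Y/Q$, where $Q$ contains $\langle\psi\rangle$ as a normal subgroup of finite index $m$. Write the action of $q\in Q$ as $(z,t)\mapsto(q_t(z),\bar q(t))$. The isotopy class of $q_t$ does not depend on $t$, and it conjugates the class of $\psi$ to that of $\psi^{\pm1}$. By (U) it has a unique admissible representative $\rho(q)$. Uniqueness makes $\rho$ a homomorphism with $\rho(\psi)=\psi$. Writing $\hat q$ for $\widehat{\rho(q)}$, we obtain a second action of $Q$ on $Y$,
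\[
(z,t)\mapsto(\rho(q)(z),\hat q(t)).
\]
Its quotient is $X/\Gamma'$, where $\Gamma'<\Lambda$ is the group of all lifts of elements of $\rho(Q)$. Since $\Gamma'$ contains $\Delta$, this quotient finitely covers $X/\Lambda$. It therefore suffices to conjugate the first action to the second by a homeomorphism of the form $H(z,t)=(H_t(z),u(t))$.

Both $\bar q$ and $\hat q$ reverse $\R$ exactly when $q\psi q^{-1}=\psi^{-1}$. So $\hat q^{-1}\bar q$ is an increasing homeomorphism of $\R$, and it depends only on the coset $\langle\psi\rangle q$. Let $u$ be the average of these homeomorphisms over the $m$ cosets. It is again an increasing homeomorphism. Right multiplication by $q$ permutes the cosets and $\hat q$ is affine, so $u\bar q=\hat qu$.

Next choose a Riemannian metric on $O$ which is a product on a foliated collar of each end. It makes each leaf $S\times\{t\}$ a Riemann surface $R_t$ of finite type. Let $H_t\colon R_t\to(S,g_{u(t)})$ be the Teichm\"uller map isotopic to the identity. The maps
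\[
q_t\colon R_t\to R_{\bar q(t)},\qquad
\rho(q)\colon(S,g_{u(t)})\to(S,g_{u(\bar q(t))})
\]
are isotopic, and they are both conformal or both anticonformal. Hence $\rho(q)^{-1}H_{\bar q(t)}\,q_t$ also has least dilatation in the class of the identity, and by (T) it equals $H_t$. So $H$ is equivariant.

Finally, in both families of Riemann surfaces, nearby members are related by maps close to the identity with dilatation close to $1$. By the second part of (T), $H_t$ depends continuously on $t$. Thus $H$ is a continuous bijection, and so a homeomorphism by invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.min}]
Choose a mapping torus $[F,\phi]$ in the class. By Lemmas \ref{lem.index} and \ref{lem.cover}, $X/\Lambda$ belongs to the class and is covered by every member. Any pair covered by $X/\Lambda$ is a member, so $X/\Lambda$ is minimal. Any minimal member covers $X/\Lambda$, and is therefore also covered by it.
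\end{proof}

\begin{rmk}\label{rmk.compact}
Fix a small $\delta>0$, and delete from each leaf $(P,g_t)$ the open $\delta$-neighborhood of the punctures. What remains is a $\Lambda$-invariant submanifold $X_\delta$, and $X_\delta/\Lambda$ is a compact pair with interior isomorphic to $X/\Lambda$. The proof of Lemma \ref{lem.cover} applies to compact pairs with $X_\delta$ in place of $X$, since (T) holds for bordered surfaces by doubling.
\end{rmk}

\begin{ex}
Let $\varepsilon=(1+\sqrt5)/2$, and make $\Z[\varepsilon]$ a lattice in $\R^2$ by its two real embeddings. Let $F$ be the quotient torus punctured at $0$, and let $f$ be multiplication by $\varepsilon^2$. Then $[F,\phi]$ is the figure eight knot complement. The saddle connections of area $1$ are given by the units $\pm\varepsilon^k$, so $n=2$. Multiplication by units and Galois conjugation are admissible, and they generate a group containing $\langle f\rangle$ with index $8$. Thus the bound in Lemma \ref{lem.index} is attained.

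Since $v\mapsto-v$ fixes points of $F$, the minimal element here is not a manifold, although $f$ has no interior singularities. So the supplementary assertion of \cite[Theorem 2.6]{Mas}, that it is a manifold in the absence of interior singularities, does not hold. That assertion is not part of Theorem \ref{thm.min}.
\end{ex}

\section{Thurston norm and fibered cones}\label{sec.norm}
From now on, manifolds are connected and orientable. We need no computation of the Thurston norm, only the following structure theorem.

\begin{thm}[\cite{Thu.norm}, see also \cite{Wal}]\label{thm.norm}
Let $M$ be a hyperbolic 3-manifold, compactified by boundary tori. The classes in $H^1(M;\R)$ represented by closed 1-forms that are nonsingular on $M$ and on $\partial M$ form a finite disjoint union of open convex cones not containing $0$. The primitive integral classes in these cones are exactly the classes of fibrations with connected fiber. Such a class determines its fibration up to isotopy.
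\end{thm}

These cones are the \emph{fibered cones}. They are the connected components of their union. Nonsingular forms pull back to nonsingular forms, so pullback by a finite covering, or by a homeomorphism, sends each fibered cone into a fibered cone.

\section{Commensurability of fibrations on a hyperbolic 3-manifold}

\subsection{Manifolds without hidden symmetries}\label{sec.hidden}
Let $G$ be either $\mathrm{Isom}(\HH^3)$ or $\PSL$. In the second case, coverings and symmetries are required to preserve orientation. We say that $M=\HH^3/\Pi$ has \emph{no hidden symmetries} if every $g\in G$ for which $\Pi\cap g\Pi g^{-1}$ has finite index in $\Pi$ normalizes $\Pi$. The proof in \cite{Mas} takes all isometries in $\PSL$, and so treats the second convention. The following proof works for both.

\begin{proof}[Proof of Theorem \ref{thm.hidden}]
Let $\omega_1,\omega_2\colon\Pi\to\Z$ be the surjections given by two commensurable fibrations. There are finite coverings $p_1,p_2\colon\widetilde M\to M$ which pull them back to the same foliation. Let $\Pi_i=p_{i*}\pi_1(\widetilde M)$. Then $p_{2*}p_{1*}^{-1}\colon\Pi_1\to\Pi_2$ carries $\Pi_1\cap\ker\omega_1$ onto $\Pi_2\cap\ker\omega_2$. By Mostow--Prasad rigidity, this isomorphism is conjugation by some $g\in G$. By hypothesis, $g$ normalizes $\Pi$.

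The surjection $\gamma\mapsto\omega_2(g\gamma g^{-1})$ from $\Pi$ to $\Z$ vanishes on a subgroup of finite index in $\ker\omega_1$. Hence it vanishes on $\ker\omega_1$, and so it equals $\pm\omega_1$. By Theorem \ref{thm.norm}, the isometry of $M$ induced by $g$ carries the first fibration to the second, up to isotopy. The converse is immediate from the definitions.
\end{proof}

\subsection{Commensurable fibrations that are not symmetric}
The next lemma combines two ideas of Masai: perturbing a class fixed by a symmetry \cite{Mas2}, and passing to a cyclic cover \cite[Lemma 4.3]{Mas}. Our simplification lies in the examples that follow it.

\begin{lem}\label{lem.sym}
Let $N$ be a hyperbolic 3-manifold with a self-homeomorphism $T$ which fixes a fibered class but acts nontrivially on $H^1(N;\R)$. Then, for every sufficiently large prime $p$, some $p$-fold cover of $N$ has two commensurable fibrations in one fibered cone, with fibers $F$ and $F'$ satisfying $\chi(F')=p\chi(F)$.
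\end{lem}
\begin{proof}
The fibered cone $C$ containing the fixed class is preserved by $T^*$. Being open, it contains a primitive integral class $\alpha$ with $\beta=T^*\alpha\ne\alpha$. Also $\beta\ne-\alpha$, since $C$ is convex and omits $0$. So $\alpha$ and $\beta$ are linearly independent. Viewing them as homomorphisms $\pi_1(N)\to\Z$, we get $\alpha(\ker\beta)=d\Z$ for some $d\ge1$. Their fibrations are related by $T$, and so are described by the same pair $(F,\phi)$.

Let $p>d$ be prime, and let $\pi\colon M\to N$ be the cover defined by $\alpha$ modulo $p$. The fibration $\alpha$ lifts to $(F,\phi^p)$. Since $\ker\beta$ maps onto $\Z/p\Z$, a fiber of $\beta$ has connected preimage $F'$, of degree $p$. Thus $\beta$ lifts to a pair $(F',\phi')$ covering $(F,\phi)$. Now $(F',(\phi')^p)$ covers $(F,\phi^p)$, and $(F',\phi')$ covers itself, so the two lifted fibrations satisfy Definition \ref{def.cms}. Their classes $\pi^*\alpha/p$ and $\pi^*\beta$ lie in the fibered cone containing $\pi^*C$.
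\end{proof}

\begin{ex}\label{ex.torelli}
In each of the following cases, $\phi$ is pseudo-Anosov and acts trivially on $H_1(S)$, while $\tau$ commutes with $\phi$ and acts nontrivially on $H_1(S)$.
\begin{enumerate}
\item Let $S$ be the four-punctured sphere obtained from $\R^2\setminus\frac12\Z^2$ by dividing by the maps $v\mapsto\pm v+b$, $b\in\Z^2$. Let $\phi$ be induced by $\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, and let $\tau$ be translation by $(\frac12,0)$. The matrix is hyperbolic and congruent to the identity modulo $2$. So $\phi$ is pseudo-Anosov, commutes with $\tau$ and fixes each puncture, whereas $\tau$ moves the punctures. Loops around the punctures generate $H_1(S)$ and represent distinct classes.
\item Let $S$ be closed of genus $2$, and let $\phi$ be a pseudo-Anosov element of the Torelli group; these exist by \cite{Thu}, see \cite[\S14.1]{FM}. Let $\tau$ be the hyperelliptic involution. It is central in the mapping class group \cite[\S3.4]{FM} and acts on $H_1(S)$ by $-1$.
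\end{enumerate}
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm.genus}]
Let $N=[S,\phi]$ be one of the hyperbolic manifolds given by Example \ref{ex.torelli}. The first is cusped and the second is closed. Since $\tau$ commutes with $\phi$, it extends to a homeomorphism $T$ of $N$ preserving every fiber, so $T$ fixes the class of the fibration. Since $\phi$ acts trivially on homology, the restriction map $H^1(N;\R)\to H^1(S;\R)$ is onto. It intertwines $T^*$ with $\tau^*$, so $T^*$ is not the identity. Lemma \ref{lem.sym} now gives the required manifolds.
\end{proof}

\end{document}
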